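\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Bad}{\mathbf{Bad}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[The top of the $d$-dimensional Lagrange spectrum]{Points near the top of the $d$-dimensional Lagrange spectrum have half dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the supremum norm, Dirichlet's theorem confines the $d$-dimensional Lagrange spectrum to $[0,1]$. We prove that the points of $\R^d$ with best approximation constant at least $\varepsilon$ form a set of Hausdorff dimension $(\frac12+o(1))d$ as $d\to\infty$ and then $\varepsilon\to1$. The lower bound holds for every window below $1-d^{-1/50}$, however thin, and comes from nested sequences of nearly perfect cube packings. The upper bound comes from a form of Haj\'os's theorem for lattice packings of density $e^{-o(d)}$.
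\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\|\cdot\|$ is the supremum norm. The \textit{best approximation constant} of $x\in\R^d$ is
\[
\Theta_d(x):=\liminf_{q\to\infty}q^{1/d}\min_{p\in\Z^d}\|qx-p\|.
\]
Its values form the \textit{$d$-dimensional Lagrange spectrum} $\cL_d$, which lies in $[0,1]$ by Dirichlet's theorem. Write
\[
D_{opt}(d):=\sup\cL_d,\qquad \Bad_d(\varepsilon):=\{x\in\R^d:\Theta_d(x)\ge\varepsilon\}.
\]
When $d=1$, continued fractions describe both ends of the spectrum.
\begin{itemize}
\item Near the origin $\cL_1$ contains an interval \cite{Hall}, and the dimension of the level set $\{\Theta_1=\varepsilon\}$ tends to $1$ as $\varepsilon\to0$ \cite{Mo}.
\item At the other end $D_{opt}(1)=1/\sqrt5$, and $\Bad_1(\varepsilon)$ is countable for $\varepsilon>\frac13$, by the theorems of Hurwitz and Markoff.
\item In between, $\dimh\Bad_1(\varepsilon)$ decreases continuously to $0$ \cite{Mo}.
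\end{itemize}

\subsection{The $d$-dimensional Lagrange spectrum}
For $d\ge2$, most of what is known concerns small $\varepsilon$. Simmons \cite{Si}, refining \cite{BK}, found the first order asymptotics of $d-\dimh\Bad_d(\varepsilon)$ as $\varepsilon\to0$. Ward \cite{Wa} proved, for the Euclidean norm, that very thin windows near the origin are realised by sets of almost full dimension. A Hall ray was found by Cheung, Wang and Zhang \cite{CWZ} for $d=2$, and in \cite{HR} for all $d$, together with an analogue of Moreira's limit for level sets.

Away from the origin, Kleinbock \cite{Kl} proved that $\cL_d$ is dense in $[0,D_{opt}(d)]$. The endpoint is not known for any $d\ge2$. The classical lower bounds come from number fields \cite{Fu,Da,Cu}, while Spohn's upper bound \cite{Sp} improves $D_{opt}(d)^d\le1$ by a bounded factor; see the survey \cite{Sz}. This leaves two questions, the second being the version for windows of \cite[Question 2]{Wa}.

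\begin{ques}
Where does $\cL_d$ end when $d$ is large?
\end{ques}
\begin{ques}
How large is the set of points whose constant lies in a given window, in particular in a window near the end of the spectrum?
\end{ques}

Our main theorem answers the first question asymptotically, and gives the exact leading term for the second near the top.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $d$ be sufficiently large. Then
\[
\dimh\{x\in\R^d:\Theta_d(x)\in I\}\ge\left(\tfrac12-d^{-1/50}\right)d
\]
for $I=[1-d^{-1/50},1]$, and for every non-empty open interval $I\subset(0,1-d^{-1/50})$.
\item[(ii)] For every $\eta>0$ there is $\varepsilon<1$ such that $\dimh\Bad_d(\varepsilon)\le(\frac12+\eta)d$ for all sufficiently large $d$.
\end{enumerate}
In particular $D_{opt}(d)\to1$, and
\[
\lim_{\varepsilon\uparrow1}\,\liminf_{d\to\infty}\frac{\dimh\Bad_d(\varepsilon)}{d}
=\lim_{\varepsilon\uparrow1}\,\limsup_{d\to\infty}\frac{\dimh\Bad_d(\varepsilon)}{d}=\frac12 .
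\]
\end{theorem}

\begin{remark}
The set $\Bad_d(\varepsilon)$ is empty for $\varepsilon>1$. Thus, in the limit $d\to\infty$, the normalised dimension falls from $\frac12$ to $0$ in a single jump, located exactly at Dirichlet's bound.
\end{remark}

\begin{remark}
The number $\frac12$ is the proportion of the entries of a matrix that lie below the diagonal. By Haj\'os's theorem \cite{Ha}, every lattice tiling by unit cubes has a triangular basis after the coordinates are permuted. A point with $\Theta_d(x)$ close to $1$ produces a near-tiling at every scale, and only half of the entries of its basis are free.
\end{remark}

The two halves of the proof are independent. For the upper bound we show that the zeros of the triangular basis survive in packings of density $e^{-o(d)}$, see Theorem~\ref{hajos}. The quantitative versions of Haj\'os's theorem in \cite{KSY,Fr} are in fixed dimension, with density tending to one. Our argument uses positive definiteness in the manner of Delsarte and Cohn--Elkies \cite{CE}.

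For the lower bound we build increasing sequences of lattices, each of which nearly tiles by cubes of its own size. The aim of being optimal for many constraints at once is the one met in zero-error coding by Gargano, K\"orner and Vaccaro \cite{GKV}; our construction is different and uses translates of a parabola. We then realise these sequences, up to a small distortion, as the Farey lattices $\Z^d+\Z r_i$ of rational points $r_i\to x$. Farey lattices were used to build Cantor sets by Cheung and Chevallier \cite{CC}.

\textbf{Notation.} Linear forms carry the dual norm and matrices the operator norm. For a lattice $L$ we write $\lambda_1(L)$ for the least norm of a non-zero vector, $\mu(L)$ for the covering radius, $\det L$ for the covolume and $L^*$ for the dual lattice of linear forms.

\section{Dense lattice packings of cubes}

The condition $\lambda_1(\Lambda)\ge1$ says that the unit cubes centred at $\Lambda$ form a packing. Its density is $1/\det\Lambda$.

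\begin{theorem}\label{hajos}
Let $\eta>0$ and $0<w\le\frac16$. There are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $\Lambda\subset\R^n$ is a lattice with $\lambda_1(\Lambda)\ge1$ and $\det\Lambda\le e^{\delta n}$, then $\Lambda$ contains linearly independent vectors of norm less than $2$ which have, in total, at least $(\frac12-\eta)n^2$ coordinates of absolute value less than $w$.
\end{theorem}

We call a coordinate \textit{small} if its absolute value is less than $w$.

\subsection{Proof of Theorem~\ref{main}}
The other ingredient is the following statement.

\begin{theorem}\label{lower}
For all sufficiently large $d$ we have $\dimh\Bad_d(1-d^{-1/50})\ge(\frac12-d^{-1/50})d$.
\end{theorem}

Put $n=d+1$, and for $x,c\in\R^d$ define maps of $\R^d\times\R$ by
\[
u_x(z,y)=(z+yx,y),\qquad \bar u_c(z,y)=(z,y+c\cdot z).
\]
Let $\mathcal P$ be the identity component of the stabiliser of the last coordinate axis in $\mathrm{SL}_n(\R)$.

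\begin{proof}[Proof of Theorem~\ref{main}(i) via Theorem~\ref{lower}]
Only the open intervals need an argument, and we use that of \cite[\S2]{Kl}. Let $a_t=\diag(e^t,\dots,e^t,e^{-dt})$ and $\ell(\Lambda)=\liminf_{t\to\infty}\lambda_1(a_t\Lambda)^{n/d}$. Then $\ell(u_x\Z^n)=\Theta_d(x)$ by \cite[Proposition 1.2]{Kl}.

Take $x\in\Bad_d(1-d^{-1/50})$. The function $h\mapsto\ell(hu_x\Z^n)$ is continuous on $\mathcal P$, because $a_tha_{-t}$ converges to the block diagonal part of $h$. Its infimum is $0$: for $d\ge2$, a non-zero vector in a limit lattice of the orbit $a_tu_x\Z^n$ can be made arbitrarily short by a block diagonal $h$. Hence it takes values in $I$ on a non-empty open set $O\subset\mathcal P$.

The lattices $u_yhu_x\Z^n$ with $y\in\R^d$ and $h\in O$ form an open set. The lattices $a_tu_y\Z^n$ are dense, by equidistribution of expanding horospheres \cite{KM}. Therefore $a_tu_{x'}\Z^n=hu_x\Z^n$ for some $t$, $x'$ and $h\in O$. Then $\Theta_d(x')\in I$. Also $x$ is the image of $x'$ under a projective map from $\mathrm{SL}_n(\Z)$, since $a_{-t}h$ preserves the last axis. So countably many projective images of $\{\Theta_d\in I\}$ cover $\Bad_d(1-d^{-1/50})$, and (i) follows.
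\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) via Theorem~\ref{hajos}]
Let $R\ge6$, and take $\delta\le\log2$ from Theorem~\ref{hajos} with $w=1/R$. Assume $n\ge n_0$. We work in the space of lattices in $\R^n$ of covolume $e^{\delta d}$, with its invariant probability measure. Let $\cK$ be the set of those with $\lambda_1\ge1$, and let $a=\diag(R,\dots,R,R^{-d})$. We count orbits backwards in time.

\smallskip
\textbf{Claim.} \textit{For $\Lambda\in\cK$, the set of $c\in[-1,1]^d$ with $a^{-1}\bar u_c\Lambda\in\cK$ is covered by at most $N:=e^{Cn^2}R^{(1/2+\eta)n^2+n}$ cubes of side $R^{-n}$, where $C$ is absolute.}
\smallskip

For such a $c$, apply Theorem~\ref{hajos} to $a^{-1}\bar u_c\Lambda$. Complete the resulting vectors to an independent system $v_1,\dots,v_n$ using vectors that realise successive minima. These minima are at least $1$, and their product is at most $2^n$ by Minkowski's second theorem. So there are positive integers $m_j\ge\|v_j\|$ with $\prod m_j\le4^n$. There are $e^{O(n^2)}$ choices for the $m_j$ and for the positions of the small coordinates. Fix one.

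Suppose that $k_j$ of the first $d$ coordinates of $v_j$ are small. The vector $v_j'=\bar u_{-c}av_j\in\Lambda$ has those coordinates bounded by $1$, its last coordinate bounded by $nRm_j$, and the others bounded by $Rm_j$. Since $\lambda_1(\Lambda)\ge1$, there are at most $n(3m_j)^nR^{n-k_j}$ choices for $v_j'$. As $\sum k_j\ge(\frac12-\eta)n^2-n$, there are at most $e^{O(n^2)}R^{(1/2+\eta)n^2+n}$ choices for $(v'_1,\dots,v'_n)$.

Fix one of these too, and suppose that it arises from both $c$ and $c+R^{-n}c'$. Write $a^{-1}\bar u_cv_j'=(z_j,y_j)$. Since
\begin{equation}\label{conj}
a^{-1}\bar u_{c+R^{-n}c'}=\bar u_{c'}a^{-1}\bar u_c,
\end{equation}
we have $|c'\cdot z_j|\le2\cdot4^n$ for all $j$. Expanding $\det(v_1,\dots,v_n)$ along its last row shows that some $d$ of the $z_j$ have determinant at least $1/(n4^n)$ in absolute value. Each unit grid cube containing a possible $c'$ lies in the region $\{c'':|c''\cdot z_j|\le(d+2)4^n\text{ for all }j\}$, which therefore has volume $e^{O(n^2)}$. This proves the claim.

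Let $\Omega_K$ be the set of $\Lambda$ with $a^k\Lambda\in\cK$ for $0\le k\le K$. Iterating the claim by means of \eqref{conj}, we see that for every $\Lambda$ the set $\{c\in[0,1]^d:\bar u_c\Lambda\in a^K\Omega_K\}$ is covered by at most $N^K$ cubes of side $R^{-nK}$. By Fubini's theorem and invariance, $\Omega_K$ has measure at most $(NR^{-dn})^K$.

We pass from measure to dimension by the usual thickening argument \cite{KM,BK}. Let $\Lambda_x=\{(e^\delta(qx-p),q):p\in\Z^d,\ q\in\Z\}$. If $\Theta_d(x)>e^{-\delta/3}$, then $\lambda_1(a^k\Lambda_x)\ge e^{\delta/3}$ for all large $k$. Let $E$ be the set of $x\in[0,1]^d$ for which this inequality holds for all $k\ge k_0$. For sufficiently small $\rho>0$, independent of $K$, we have $ha^{k_0}\Lambda_{x'}\in\Omega_K$ whenever $h\in\mathcal P$, $\|h-I\|\le\rho$ and $x'$ is within $\rho R^{-nK}$ of $E$. The map $(h,x')\mapsto ha^{k_0}\Lambda_{x'}$ is a local diffeomorphism, and we use it on a fixed compact set. So the $\rho R^{-nK}$-neighbourhood of $E$ has Lebesgue measure $O((NR^{-dn})^K)$, and
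\[
\dimh E\le\frac{\log N}{n\log R}=\Big(\frac12+\eta+\frac C{\log R}\Big)n+1 .
\]
Take the union over $k_0$ and over integer translates. Since $\eta$ is arbitrary and $R$ may be taken large in terms of $\eta$, this gives (ii) with $\varepsilon=1-\delta/4$.
\end{proof}

\section{Preliminaries for Theorem~\ref{hajos}}

Fix $0<w\le\frac16$. Put $f(x)=\max(1-|x|,0)$, $S(x)=f(x/w)$ and
\begin{equation}\label{gt}
\begin{split}
g_t(x)&:=\Big(1-\frac tw\Big)f(x)+\frac t{2w}\big(f(x-w)+f(x+w)\big)\\
&\phantom{:}=f(x)-tS(x)+\frac t2\big(S(x-1)+S(x+1)\big).
\end{split}
\end{equation}
In this section $L\subset\R^n$ is a discrete subgroup, of any rank, whose non-zero vectors have norm at least $1$. Define the polynomial
\[
\Psi_L(t):=\sum_{v\in L}\prod_{i=1}^ng_t(v_i).
\]
For $0\le t\le w$ it is the probability that a random point of one cube of the packing is still in some cube after each coordinate has been moved by $\pm w$ with probability $t/w$. In particular $\Psi_L(0)=1$.

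\begin{lemma}\label{spectral}
There is a random variable $Z_L$ with values in $[0,2/w]$ such that
\[
\Psi_L(t(s))=\E e^{-snZ_L}\quad(s\in\mathbb C),\qquad\text{where } t(s)=\tfrac w2(1-e^{-2s/w}).
\]
If $L$ has rank $n$, then $\Pb(Z_L=0)\ge1/\det L$.
\end{lemma}

\begin{proof}
The function $F(z)=\sum_{v\in L}\prod_if(z_i+v_i)$ is the autocorrelation of a unit cube in $\R^n/L$, and $F(0)=1$. By Bochner's theorem $F(z)=\E e^{2\pi i\xi\cdot z}$ for a random vector $\xi$. In full rank, $\Pb(\xi=0)$ is the mean of $F$, namely $1/\det L$. By the first line of \eqref{gt},
\[
\Psi_L(t)=\E\prod_i\Big(1-\frac{2t}w\sin^2(\pi w\xi_i)\Big)=\E\Big(1-\frac{2t}w\Big)^N,
\]
where, given $\xi$, the variable $N$ is a sum of independent Bernoulli variables with means $\sin^2(\pi w\xi_i)$. Take $Z_L=2N/(wn)$.
\end{proof}

The next lemma shows that $\Psi_L$ can decay slowly only if $L$ has large rank.

\begin{lemma}\label{rank}
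For $0<\eta<1$ there is $t_0=t_0(\eta,w)>0$ such that
\[
\Psi_L(t)\le\exp\big(-t(n-\rank L-5\eta n)\big)\qquad(0\le t\le t_0).
\]
\end{lemma}

\begin{proof}
Fix $0<t\le w/2$ and write $\Psi=\Psi_L(t)$. We bound $(\log\Psi_L)'(t)$.

Let $\phi_0$ be the indicator of $[-\frac12,\frac12]$, and let $\phi_1$ be the average of its translates by $\pm w/2$. Let $B\in\{0,1\}^n$ have independent entries of mean $2t/w$, and put $\phi_B(z)=\prod_i\phi_{B_i}(z_i)$. Then $g_t=\E(\phi_{B_i}*\phi_{B_i})$. Hence
\[
\Psi^{-1}\,\Pb(B)\,\phi_B(z)\phi_B(z-v)\,dz
\]
is a probability measure on triples $(B,z,v)$ with $v\in L$. Denote its expectation by $\E^*$.

We compare it with the law $\Pb(B)\phi_B(z)\,dz$. Under the latter $z=X+Y$, where $X$ is uniform on $[-\frac12,\frac12]^n$ and $Y_i=\pm B_iw/2$. The packing property gives $\sum_v\phi_B(z-v)\le1$ almost everywhere, and $\Psi\ge(1-t)^n\ge e^{-2tn}$. So the relative density of the two laws of $(B,z)$ is at most $e^{2tn}$. We use this density to extend $\E^*$ to functions $U$ of $(B,X,Y)$. Jensen's inequality gives
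\[
\E^*U\le2tn+\log\E e^U .
\]
With $U=\sum B_i$ we get $\E^*\sum B_i\le4tn/w$, and so $\E^*\|Y\|_2\le\sqrt{tn}$. Gaussian concentration on the cube \cite{Le} states that $\log\E e^{F(X)-\E F(X)}\le l^2$ if $F$ is $l$-Lipschitz for the Euclidean norm. Taking $U=\pm\sqrt t\,(F(X)-\E F(X))$, we conclude that
\begin{equation}\label{typical}
|\E^*F(z)-\E F(X)|\le4n\sqrt t\quad\text{if $F$ is $\sqrt n$-Lipschitz on $[-1,1]^n$.}
\end{equation}

By the second line of \eqref{gt} and the symmetry $v\mapsto-v$,
\[
(\log\Psi_L)'(t)=\sum_i(b_i-a_i),\qquad a_i=\E^*\frac{S(v_i)}{g_t(v_i)},\quad b_i=\E^*\frac{S(v_i-1)}{g_t(v_i)} .
\]
Let $P$ be the orthogonal projection onto $L^\perp$. Put $p_i=P_{ii}$, $P'=P-\diag(p_i)$ and $I=\{i:p_i>\eta\}$. The matrix $P'$ has Euclidean operator norm at most $1$.

\textit{Lower bound for $a_i$.} Given $(B,v)$, the coordinates of $z$ are independent, with means $v_i/2$. Since $Pv=0$,
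\[
\E^*\langle z,P'z\rangle=\tfrac14\E^*\langle v,P'v\rangle=-\tfrac14\sum_ip_i\E^*v_i^2 .
\]
But $\E\langle X,P'X\rangle=0$, so \eqref{typical} gives $\sum p_i\E^*v_i^2\le32n\sqrt t$. Now $a_i\ge1-\E^*|v_i|/w$. By Cauchy--Schwarz, for $t$ small in terms of $\eta$ and $w$,
\begin{equation}\label{ai}
\sum_{i\in I}(1-a_i)\le\eta n .
\end{equation}

\textit{Upper bound for $b_i$.} Let $\phi^\pm$ be $\phi_B$ with its $i$th factor replaced by $w^{-1/2}$ times the indicator of $\{|z_i\mp\frac12|\le w/2\}$. For a positive $L$-periodic function $h$ put
\[
[\phi,\phi']_h=\Psi^{-1}\,\E_B\sum_{v\in L}\int h(z)\phi(z)\phi'(z-v)\,dz .
\]
Then $a_i=[\phi^\pm,\phi^\pm]_1$ and $b_i=[\phi^+,\phi^-]_1$. The sum over $v$ equals the integral over $\R^n/L$ of $h$ times the periodisations of $\phi$ and $\phi'$. Therefore
\begin{equation}\label{amgm}
2b_i\le[\phi^+,\phi^+]_{1/h}+[\phi^-,\phi^-]_h .
\end{equation}
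The choice $h=1$ gives $b_i\le a_i$.

For a better bound let $\chi$ be truncation to $[\log\eta,-\log\eta]$, and put
\[
\kappa_i=\frac6{1-p_i+\eta},\qquad h(z)=e^{\chi(\kappa_i(Pz)_i)},\qquad H_i(y)=e^{-\chi(\kappa_i(p_i(1-w)/2+y))}.
\]
On the support of $\phi^\pm$ we have $h(z)^{\mp1}\le H_i(\pm(P'z)_i)$, and the right side does not involve $z_i$. As $S\le g_t/(1-t)$, the two terms of \eqref{amgm} are at most $(1-t)^{-1}\E^*H_i(\pm(P'z)_i)$ respectively. Using $\E e^{cX_j}\le e^{c^2/24}$, $\sum_{j\ne i}P_{ij}^2=p_i(1-p_i)$ and $w\le\frac16$, we find
\begin{align*}
\E H_i(\pm(P'X)_i)&\le\eta+\exp\Big(-\frac{\kappa_ip_i(1-w)}2+\frac{\kappa_i^2p_i(1-p_i)}{24}\Big)\\
&\le\eta+\exp\Big(-\frac{p_i}{1-p_i+\eta}\Big)\le1-p_i+2\eta .
\end{align*}
The functions $\sum_{i\in I}H_i(\pm(P'z)_i)$ are $6\eta^{-2}\sqrt n$-Lipschitz. So for small $t$, \eqref{typical} gives
\[
\sum_{i\in I}b_i\le\sum_{i\in I}(1-p_i)+3\eta n .
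\]
Combine this with \eqref{ai}, and with $b_i\le a_i$ for $i\notin I$. We obtain $(\log\Psi_L)'(t)\le-\sum_ip_i+5\eta n$. Since $\sum_ip_i=n-\rank L$, the lemma follows by integration.
\end{proof}

\begin{lemma}\label{runge}
Let $0<r_1<r_2<T$. There is $C$ such that for each $k\ge1$ some real polynomial $\Pi$ of degree at most $Ck$ satisfies $|\Pi-1|\le2^{-k}$ on the disc $|z|\le r_1$, $|\Pi|\le2^{-k}$ on $[r_2,T]$, and $|\Pi|\le C^k$ on $[0,T]$.
\end{lemma}

\begin{proof}
By Runge's theorem there is a polynomial $Q$ with $|Q-1|\le\frac1{10}$ on the disc and $|Q|\le\frac1{10}$ on $[r_2,T]$. By symmetry we may take its coefficients real. Set $\Pi=\sum_{j>k}\binom{2k+1}jQ^j(1-Q)^{2k+1-j}$.
\end{proof}

\section{Proof of Theorem~\ref{hajos}}

We filter $\Lambda$ by the number of small coordinates. The rate of decay of $\Psi$ rises from $0$ to $1$ along the filtration, and we show that each rise requires vectors with many small coordinates.

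Suppose that the theorem fails. Then there is a sequence of counterexamples $\Lambda\subset\R^n$ with $n\to\infty$ and $\det\Lambda=e^{o(n)}$. Fix an integer $J>1/\eta$. For $0\le j\le J$, let $L_j$ be generated by the vectors of $\Lambda$ of norm less than $2$ having at least $jn/J$ small coordinates. Then $\Psi_{L_0}=\Psi_\Lambda$ and $L_J=\{0\}$.

The functions $s\mapsto-n^{-1}\log\E e^{-snZ_{L_j}}$ on $[0,\infty)$ are concave and $2/w$-Lipschitz, and vanish at $0$. Pass to a subsequence along which they converge, say to $\psi_j$, and along which $n^{-1}\rank L_j\to\rho_j$. Put $\beta_j=\psi_j'(0^+)$. Lemmas~\ref{spectral} and~\ref{rank}, with $\Psi_{L_j}\ge\Psi_{L_{j+1}}$ on $[0,w]$ and $\Psi_{L_J}(t)=(1-t)^n$, give
\begin{equation}\label{beta}
0=\beta_0\le\beta_1\le\dots\le\beta_J=1,\qquad\rho_j\ge1-\beta_j .
\end{equation}
Moreover,
\begin{equation}\label{tails}
\Pb(Z_{L_j}\le r)\text{ is exponentially small in $n$ if $r<\beta_j$, but not if $r>\beta_j$.}
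\end{equation}
The first assertion is Markov's inequality. For the second, if $\Pb(Z_{L_j}\le r)\le e^{-cn}$, then $\psi_j(s)\ge\min(c,rs)$, and so $\beta_j\ge r$.

\smallskip
\textbf{Claim.} \textit{If $\beta_j<\beta_{j+1}$, then $\beta_j+\beta_{j+1}\le2u$, where $u=(j+1)/J$.}

\begin{proof}[Proof of Claim]
Otherwise we can choose $\max(\beta_j,2u-\beta_j)<r<r_1<r_2<\beta_{j+1}$. Write $Z=Z_{L_j}$ and $Z'=Z_{L_{j+1}}$. Let $t$ be complex with $\tau=|t|\le w/2$. By the second line of \eqref{gt},
\[
|g_t(x)|\le g_\tau(x)\quad(|x|\ge w),\qquad |g_t(x)|\le\frac{1+\tau}{1-\tau}\,g_\tau(x)\quad(|x|<w).
\]
A vector of $L_j\setminus L_{j+1}$ that contributes to $\Psi_{L_j}$ has fewer than $un$ small coordinates. Hence
\[
|\Psi_{L_j}(t)-\Psi_{L_{j+1}}(t)|\le\Big(\frac{1+\tau}{1-\tau}\Big)^{un}\Psi_{L_j}(\tau)\le\Big(\frac{1+\tau}{1-\tau}\Big)^{un}\E e^{-\tau nZ}.
\]
Choose $r'<\beta_j$ with $2u-r'<r$. By \eqref{tails}, $\E e^{-\tau nZ}\le e^{-r'\tau n}+e^{-cn}$ for some $c>0$. Since $t(s)=s+O(s^2)$, there is $\sigma>0$ such that for all large $n$
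\[
\big|\E e^{-snZ}-\E e^{-snZ'}\big|\le2e^{r|s|n}\qquad(s\in\mathbb C,\ |s|\le\sigma).
\]
Cauchy's estimate on the circle $|s|=l/(rn)$ gives
\begin{equation}\label{moments}
|\E Z^l-\E Z'^l|\le2\,l!\,(er/l)^l\le6\sqrt l\,r^l\qquad(1\le l\le r\sigma n).
\end{equation}

Take $\Pi$ from Lemma~\ref{runge} with $T=2/w$ and $k=\lfloor c_1n\rfloor$, where $c_1>0$ is so small that $\deg\Pi^2\le r\sigma n$. For $l\ge1$ the coefficient of $z^l$ in $\Pi^2$ has modulus at most $3\cdot2^{-k}r_1^{-l}$. So by \eqref{moments},
\[
\tfrac14\Pb(Z\le r)\le\E\Pi(Z)^2\le\E\Pi(Z')^2+O(2^{-k})\le C^{2k}\,\Pb(Z'\le r_2)+O(2^{-k}).
\]
If $c_1$ is small enough, the right side is exponentially small by \eqref{tails}. As $r>\beta_j$, this contradicts \eqref{tails}.
\end{proof}

By the claim, summation by parts and \eqref{beta},
\[
\frac12=\sum_{j=0}^{J-1}\frac{\beta_{j+1}^2-\beta_j^2}2\le\sum_{j=0}^{J-1}\frac{j+1}J(\beta_{j+1}-\beta_j)=\frac1J\sum_{j=0}^{J-1}(1-\beta_j)\le\frac1J\sum_{j=0}^{J-1}\rho_j .
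\]
Choose a maximal independent set among the generators of $L_{J-1}$, extend it by generators of $L_{J-2}$, and so on. The total number of small coordinates is at least
\[
\frac nJ\sum_{j=1}^{J-1}\rank L_j\ge\Big(\frac12-\frac1J-o(1)\Big)n^2 .
\]
So for large $n$ the lattice $\Lambda$ is not a counterexample. This proves Theorem~\ref{hajos}.\qed

\section{Preliminaries for the proof of Theorem~\ref{lower}}

From now on $d$ is large, and the letters of the previous sections are free for reuse. Put
\[
m=\lfloor d^{1/41}\rfloor,\qquad s=m^4,\qquad J=s+m^2 .
\]
Let $b$ be the largest integer with $\kappa:=d-1-Jb\ge m^9$. Thus $b\sim m^{37}$ and $\kappa\sim m^9$. Set
\[
d'=Jb,\qquad A=e^{3m^3},\qquad D=e^{\kappa/(mJ)},\qquad\rho_i=D^{-1-i/\kappa}=D^{-1}e^{-i/(mJ)} .
\]
We write $X\lesssim Y$ if $X\le d^CY$ with $C$ absolute. Note that $A$ exceeds every fixed power of $d$, and that $\log D\sim m^4$, so $D$ exceeds every fixed power of $A$.

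A lattice $L$ of dimension at most $d$ has a basis of vectors of norm $\lesssim\mu(L)$. Banaszczyk's theorem \cite{Ba} states that in dimension $n$ the first Euclidean minimum of $L$ times the last Euclidean minimum of $L^*$ is at most $n$. It follows that
\begin{equation}\label{transfer}
L^*\text{ has a basis of forms of norm }\lesssim1/\lambda_1(L),\quad\text{and}\quad\mu(L^*)\lesssim1/\lambda_1(L).
\end{equation}

Suppose that the coordinates are divided into consecutive blocks. We call $L$ \textit{triangular with diagonal} $(Q^1,Q^2,\dots)$ if, for each $j$, the vectors of $L$ that vanish on the first $j-1$ blocks project onto the lattice $Q^j$ in block $j$. Working through the blocks in order gives
\begin{equation}\label{triang}
\lambda_1(L)\ge\min_j\lambda_1(Q^j),\qquad\mu(L)\le\max_j\mu(Q^j),\qquad\det L=\prod_j\det Q^j .
\end{equation}

\subsection{Nested packings}
The first lemma provides nested near-tilings over a long but finite range of scales.

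\begin{lemma}\label{parabola}
There are lattices $H_0\subset\dots\subset H_s$ in $\R^b$, with cyclic successive quotients, such that
\[
\lambda_1(H_k)\ge e^{-k/m},\qquad\det H_k\le e^{(8-k)b/m},\qquad\mu(H_0)\le2 .
\]
\end{lemma}

\begin{proof}
Let $W=s^3$, $W'=\lfloor(1-6/s)b/W\rfloor\ge s^6$ and $\Omega=\{1,\dots,W\}\times\{1,\dots,W'\}$. Then $6b/s\le b-|\Omega|\le7b/s$. For $\omega=(i,j)\in\Omega$, let $v_\omega\in\R^\Omega$ be $e^{m+i/m}$ times the corresponding standard basis vector.

To $\gamma=(a,c)\in\Z^2$ attach the parabolic arc $\gamma(l)=(a-l,c+l^2)$, $l=0,\dots,s$. Let $\Gamma_k$ be the set of $\gamma$ with $\gamma(l)\in\Omega$ for all $k\le l\le s$, so that $\Gamma_0\subset\dots\subset\Gamma_s$. By the prime number theorem with the classical error term, there are distinct primes $p_\gamma$, $\gamma\in\Gamma_s$, with
\[
e^{m+a/m-1/s}<p_\gamma\le e^{m+a/m}.
\]
Let $H'_k\subset\R^\Omega$ be generated by all the $v_\omega$ and by the vectors
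\[
v_\gamma=\frac1{p_\gamma}\sum_{l:\,\gamma(l)\in\Omega}v_{\gamma(l)},\qquad\gamma\in\Gamma_k .
\]
The successive quotients have squarefree order, and so are cyclic.

Take a non-zero vector of $H'_k$, and call $\gamma$ active if the coefficient of $v_\gamma$ is not divisible by $p_\gamma$. If no arc is active, the norm is at least $1$. Otherwise let $\Phi(i,j)=j+2ki$, and note that
\[
\Phi(\gamma(l))=\Phi(\gamma(k))+(l-k)^2 .
\]
Choose an active $\gamma$ with $\Phi(\gamma(k))$ minimal. By this identity no other active arc passes through $\gamma(k)$. So the coordinate at $\gamma(k)$ is a non-zero multiple of $e^{m+(a-k)/m}/p_\gamma\ge e^{-k/m}$. Thus $\lambda_1(H'_k)\ge e^{-k/m}$.

Next, $\det H'_k=\prod_\omega\|v_\omega\|/\prod_{\gamma\in\Gamma_k}p_\gamma$. The map $\gamma\mapsto\gamma(k)$ from $\Gamma_k$ to $\Omega$ is injective, and misses only points with $i\le s$ or $j>W'-s^2$. Hence
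\[
\log\det H'_k+\frac{k|\Omega|}m\le\frac{|\Omega|}s+sW'\Big(m+\frac{2s}m\Big)+s^2W\Big(m+\frac{W+s}m\Big)\le\frac{3b}s .
\]

We use the remaining $b-|\Omega|$ coordinates to reduce the covering radius. For as long as possible, choose $y_j\in\R^\Omega$ at distance at least $1$ from $H'_0+\sum_{i<j}\{0,\pm1\}y_i$. The set $H'_0+\sum_{i\le j}\{0,1\}y_i$ consists of $2^j$ cosets and is $1$-separated, so $2^j\le\det H_0'\le e^{3b/s}$. The process therefore stops within $b-|\Omega|$ steps. Put $y_j=0$ afterwards, and set
\[
H_k=\Big\{\Big(v+\sum_jn_jy_j,\ n\Big):v\in H'_k,\ n\in\Z^{b-|\Omega|}\Big\}.
\]
This preserves the quotients, the covolumes and the bound on $\lambda_1$. The stated bound on $\det H_k$ follows from $k(b-|\Omega|)\le7b$. Finally, to approximate a point of $\R^b$ by $H_0$, round its last $b-|\Omega|$ coordinates to get $n$, and then alter each $n_j$ by at most $1$ using the maximality of the $y_j$. This gives $\mu(H_0)\le2$.
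\end{proof}

The next lemma lets us begin again at $H_0$. It is a quantitative form of an approximation device of Davenport \cite{Da} and Paz--Schnorr \cite{PS}.

\begin{lemma}\label{restart}
Let $Q\subset\R^b$ be a lattice with $\lambda_1(Q)\ge e^{m-1}$ and $\det Q\le e^{d^2}$. There is a matrix $h$ with $\|h-I\|\le e^{-m/2}$ such that $Q\subset hH_0$ with cyclic quotient.
\end{lemma}

\begin{proof}
Let the columns of $U$ be a basis of $H_0$ and the rows of $V$ a basis of $Q^*$, with $\|U\|\lesssim1$ and $\|V\|\lesssim e^{-m}$. Put $Z=(VU)^{-1}$. Cramer's rule gives $\log\|Z\|\le2d^2$. It suffices to find an integer matrix $Z'$ with finite cyclic cokernel and $\|Z'-Z\|\lesssim1$. Indeed, $h^{-1}=UZ'V=I+U(Z'-Z)V$ then maps $Q$ onto $UZ'\Z^b\subset H_0$.

Round $Z$ to an integer matrix $(z_{ij})$ with $z_{11}\ne0$. Let $\Delta_0=1,\Delta_1,\dots,\Delta_b$ be its leading principal minors. For $j=2,\dots,b$ in turn we make $\Delta_j$ non-zero and coprime to $\Delta_{j-1}$. The Desnanot--Jacobi identity gives
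\[
\Delta_j\Delta_{j-2}\equiv-(z_{j,j-1}\Delta_{j-2}+\alpha)(z_{j-1,j}\Delta_{j-2}+\alpha')\pmod{\Delta_{j-1}},
\]
where the integers $\alpha,\alpha'$ do not involve $z_{j,j-1}$, $z_{j-1,j}$ or $z_{jj}$. By Iwaniec's theorem \cite{Iw}, any $C(\log2N)^2$ consecutive integers include one coprime to $N$. Since $\Delta_{j-2}$ is invertible modulo $\Delta_{j-1}$, we can make both factors coprime to $\Delta_{j-1}$ by changing $z_{j,j-1}$ and $z_{j-1,j}$ by $O((\log2|\Delta_{j-1}|)^2)$. If $\Delta_j=0$, add $1$ to $z_{jj}$. Throughout, the minors are at most $e^{3d^3}$ in absolute value, so the changes are $O(d^6)$. At the end the minors of order $b-1$ have no common factor, and so the cokernel is cyclic.
\end{proof}

\subsection{Farey lattices}
For a rational point $r\in\R^d$ with denominator $q$, put
\[
\Lambda(r)=\{(p'-q'r,\ q'/q):p'\in\Z^d,\ q'\in\Z\}.
\]
Let $g$ be an invertible matrix, $M$ a lattice and $\theta$ a linear form. We say that $r$ \textit{has type} $(g,M,\theta)$ if
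\[
\Lambda(r)=\{(gz,y):z\in M,\ y\equiv\theta(z)\bmod1\}.
\]
In this case $\Z^d+\Z r=gM$ and $q=1/\det(gM)$. We write $c\theta$ for the map $z\mapsto\theta(z)c$.

\begin{lemma}\label{farey}
Let $r$ have type $(g,M,\theta)$, and let $M^+\supset M$ have index $n$. Suppose that $\xi\in M^*$ and $v\in M^+$ satisfy $\xi(v)\equiv1/n\bmod1$ and $|\theta(v)|\le\frac12$. Put $N=n(1+\theta(v))$ and $c=v/(1+\theta(v))$. Then $r^+=r+gc/q$ is rational, has denominator $Nq$, and has type
\[
\big(g(I-c\theta),\ M^+,\ \theta/N-\xi\big).
\]
\end{lemma}

\begin{proof}
The vector $v$ generates $M^+/M$. The point $(ngv,N)$ lies in $\Lambda(r)$. It comes from an integer vector $(p^+,q^+)$ with $q^+=Nq$ and $p^+/q^+=r^+$. If $(p',q')$ gives the point $(gz,\theta(z)+l)$ of $\Lambda(r)$, put $z^+=z-lv$. Since $(I-c\theta)v=c$, we get
\[
p'-q'r^+=g(I-c\theta)z^+,\qquad q'/q^+=\theta(z^+)/N+l/n .
\]
As $(z,l)$ runs over $M\times\Z$, the pair $(z^+,l)$ runs over those elements of $M^+\times\Z$ with $l/n\equiv-\xi(z^+)\bmod1$. This is the stated type. In the resulting lattice $(0,1)$ is primitive, so $(p^+,q^+)$ is primitive too.
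\end{proof}

\section{Proof of Theorem~\ref{lower}}

\subsection{A tree of nested lattices}
We run $J$ copies of Lemma~\ref{parabola} out of phase, so that at any time only a few are waiting to begin again.

Put $\sigma_k=D^{-1}e^{(2-k)/m}$. Choose $d'$ distinct primes $p\in[D/4,D/2]$, and divide the lattice $\prod_pp^{-1}\Z\subset\R^{d'}$ into $J$ factors $Q^1_0,\dots,Q^J_0$ of dimension $b$. Set $Q^j_k=Q^j_0$ for $k<j+J$. For $k_0=j+J,\ j+2J,\dots$ in turn, apply Lemma~\ref{restart} to $\sigma_{k_0}^{-1}Q^j_{k_0-1}$, and with the resulting $h$ set
\[
Q^j_{k_0+l}=\sigma_{k_0}hH_{\min(l,s)}\qquad(0\le l<J).
\]
The lemma applies each time because $(J-s)/m=m$. For each $j$ we obtain an increasing sequence with cyclic, possibly trivial, quotients, and
\[
\lambda_1(Q^j_k)\ge\sigma_{k+1},\qquad\mu(Q^j_k)\le4e^{2J/m}\sigma_k .
\]
For each $k\ge2J$ we have $\det Q^j_k\le e^{9b/m}\sigma_k^b$, apart from at most $m^2$ values of $j$, for which $\det Q^j_k\le e^{2mb}\sigma_k^b$.

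Let $L_0=\Z^{d'}$ and $L_1=\prod_jQ^j_0$, so that $L_1/L_0$ is cyclic. For $i=kJ+j$ with $1\le j\le J$, the lattice $L_i$ will be triangular with diagonal
\[
(Q^1_{k+1},\dots,Q^{j-1}_{k+1},Q^j_k,\dots,Q^J_k).
\]
Given $L_i$, let $u$ generate $Q^j_{k+1}/Q^j_k$, which has order $n$, say. Choose $v\in L_i$ that vanishes on the first $j-1$ blocks and equals $nu$ on block $j$. Let $F$ be the subgroup of $L_i$ that vanishes on the first $j$ blocks. The lattices
\[
L_i+\Z\,\frac{v+f}n,\qquad f\in F/nF,
\]
are distinct and have the next diagonal. We allow all $n^{(J-j)b}$ of them as $L_{i+1}$.

Call any sequence $(L_i)$ so obtained a \textit{branch}. Its quotients are cyclic, of orders that do not depend on the branch. Since $\sigma_{k+3}\le\rho_i\le\sigma_{k+2}$, \eqref{triang} gives
\begin{equation}\label{Li}
\lambda_1(L_i)\ge\rho_i,\quad\mu(L_i)\le A\rho_i\quad(i\ge1),\qquad\det L_i\le e^{14d/m}\rho_i^{d'}\quad(i\text{ large}).
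\end{equation}
The number $T_i$ of initial segments $(L_0,\dots,L_i)$ satisfies, for some $c_d>0$,
\begin{equation}\label{Ti}
T_i\ge\prod_{j=1}^J[Q^j_k:Q^j_0]^{(J-j)b}\ge c_d\,\rho_i^{-b^2J(J-1)/2}.
\end{equation}

We now attach a point $x\in\R^d$ to each branch. All choices in step $i$, which passes from index $i$ to index $i+1$, are made by a fixed rule depending only on $L_0,\dots,L_{i+1}$.

\subsection{The auxiliary coordinates}
The distortion $I-c\theta$ in Lemma~\ref{farey} is small when $\theta$ is small, and this calls for short forms $\xi$. The last $\kappa+1$ coordinates will supply them.

For $d'<j\le d$ we define linear forms
\[
\xi_{i,j}(z)=\psi_{i,j}z_j+\phi_{i,j}(z).
\]
Here $\psi_{i,j}$ is a power of $2$, and $\phi_{i,j}$ involves only $z_1,\dots,z_{d'}$ if $j<d$, and only $z_1,\dots,z_{d-1}$ if $j=d$. They determine triangular lattices
\[
M_i=\{z\in\R^d:(z_1,\dots,z_{d'})\in L_i,\ \ \xi_{i,j}(z)\in\Z\text{ for all }j\}.
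\]
We begin with $\xi_{0,j}=z_j$, so that $M_0=\Z^d$.

Step $i\ge0$ replaces exactly one of these forms. If $i$ is a positive multiple of $4\kappa$ it replaces the form with $j=d$, and otherwise the form with $j=d'+1+(i\bmod\kappa)$. Call the old form $\xi_i:=\xi_{i,j}$. Let $\psi_{i+1,j}$ be the largest power of $2$ not exceeding $1/\rho_i$, let $t_i=\psi_{i+1,j}/\psi_{i,j}$, and let $\zeta$ generate $L_i^*/L_{i+1}^*$. Set
\[
\xi_{i+1,j}=t_i\xi_i-\zeta+\zeta',
\]
with $\zeta'$ chosen as follows, using \eqref{transfer} and \eqref{triang}.
\begin{itemize}
\item If $j<d$, take $\zeta'\in L_{i+1}^*$ with $\|\phi_{i+1,j}\|\lesssim1/\rho_i$.
\item If $j=d$, let $k\in\{1,\dots,d\}$ be congruent to $i/(4\kappa)$ modulo $d$. Take $\zeta'$ in the lattice generated by $L_{i+1}^*$ and the $\xi_{i,j'}$ with $j'<d$, so that $\|\phi_{i+1,d}-A^2z_k/\rho_i\|\lesssim1/\rho_i$ if $k<d$, and $\|\phi_{i+1,d}\|\lesssim1/\rho_i$ if $k=d$.
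\end{itemize}
Then $M_{i+1}^*\subset M_i^*$, and comparing covolumes gives $n_i:=[M_{i+1}:M_i]=t_i[L_{i+1}:L_i]$.

Regard the initial forms as created at step $-\kappa$, noting that $\rho_{-\kappa}=1$. A form with $j<d$ is replaced between $\kappa$ and $2\kappa$ steps after its creation. A form with $j=d$ is replaced after $4\kappa$ or $5\kappa$ steps. Hence $t_i\ge D/2$, and
\begin{equation}\label{Mi}
\lambda_1(M_i)\ge\rho_i,\qquad\rho_i^d\le\det M_i\le(2D^5\rho_i)^{\kappa+1}\det L_i .
\end{equation}

We measure errors in the norm $|z|=\max(|z_1|,\dots,|z_{d-1}|,|z_d|/A)$, and write $|\cdot|$ also for its dual and operator norms. Let $f_1,\dots,f_d$ be the coordinate vectors scaled to have norm $1$, and let $f_k^*$ be the dual basis. The construction has the following properties.
\begin{enumerate}
\item[(a)] $|\xi_i|\lesssim1/(D\rho_i)$ for all $i$.
\item[(b)] If $i$ is a positive multiple of $4\kappa$, then $\mu(M_{i+1})\le D^2\rho_{i+1}$ and
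\[
\xi_i=\alpha(f_k^*+\nu),\qquad|\nu|\lesssim1/A,\qquad A\psi_{i,d}\le\alpha\le A^2/(D^4\rho_i).
\]
As $i$ runs through these multiples, $k$ runs cyclically through $1,\dots,d$.
\item[(c)] There is $v\in M_{i+1}$ with $\xi_i(v)=1/n_i$, and with $|v|\lesssim A^2\rho_i$ if $i\ge1$.
\end{enumerate}
Properties (a) and (b) follow from the choice of $\zeta'$, the ages of the forms and \eqref{triang}.

For (c), let the first $d'$ coordinates of $v$ form a vector of $L_{i+1}$ on which $\zeta\equiv1/[L_{i+1}:L_i]\bmod1$. Reducing modulo $L_i$, we may take its norm at most $\mu(L_i)$. Determine the other coordinates from $\xi_i(v)=1/n_i$ and $\xi_{i,j'}(v)=0$ for $j'\ne j$. Then $\xi_{i+1,j}(v)\in\Z$, so $v\in M_{i+1}$. The bound follows from $1/(n_i\psi_{i,j})\le2\rho_i$, from $\|\phi_{i,j'}\|\lesssim\psi_{i,j'}$ for $j'<d$, and from $\|\phi_{i,d}\|\lesssim A^2\psi_{i,d}$.

\subsection{Regular and exceptional steps}
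The point $r_0=0$ has type $(I,M_0,0)$. We construct rational points $r_i$ of type $(g_i,M_i,\theta_i)$ and denominator $q_i$. At step $i$ we apply Lemma~\ref{farey} with the form $\xi_i$ and a vector $v_i$ congruent modulo $M_i$ to the vector in (c). Write $N_i$ and $c_i$ for the resulting quantities, and $E_i=g_i-I$. We prove by induction that
\begin{equation}\label{drift}
|E_i|\le A^{-3},\qquad|\theta_i(v_i)|\le\tfrac12 .
\end{equation}
As long as this holds we have $N_i\ge t_i/2\ge D/4$. So the recursion $\theta_{i+1}=\theta_i/N_i-\xi_i$ and (a) give $|\theta_i|\lesssim1/(D\rho_i)$, uniformly in $i$. Also $E_{i+1}=E_i-g_ic_i\theta_i$. Call step $i$ \textit{exceptional} if $i-1$ is a positive multiple of $4\kappa$, and \textit{regular} otherwise.

\textit{At a regular step}, let $v_i$ be the vector in (c). Then $|v_i||\theta_i|\lesssim A^2/D$; for $i=0$ this holds because $\theta_0=0$. So $|\theta_i(v_i)|\le\frac12$ and $|E_{i+1}-E_i|\le A^{-4}$.

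\textit{At an exceptional step}, we cancel one column of the accumulated error. We have
\[
|\theta_{i-1}|/N_{i-1}\lesssim1/(D\rho_{i-1}t_{i-1})\lesssim\psi_{i-1,d}/D .
\]
So by (b), $\theta_i=-\alpha(f_k^*+\nu')$ with $|\nu'|\lesssim1/A$. Choose $v_i$ within $D^2\rho_i$ of $-\alpha^{-1}E_if_k$, as (b) permits. Since $\alpha D^2\rho_i\le A^2/D^2$ and $|E_i|\le A^{-3}$,
\[
|v_i\theta_i-E_if_kf_k^*|\lesssim A^{-4}.
\]
It follows that $|\theta_i(v_i)|\le2A^{-3}$ and $|E_{i+1}-E_i(I-f_kf_k^*)|\lesssim A^{-4}$.

Thus each column of $E_i$ grows by $\lesssim A^{-4}$ in each step, and is reset to size $\lesssim A^{-4}$ at least once in every $4\kappa(d+1)$ steps. Hence $|E_{i+1}|\lesssim A^{-4}$, which closes the induction.

In the supremum norm, these estimates give
\begin{equation}\label{sup}
\|g_i-I\|\le A^{-2},\qquad\|v_i\|\le D^5\rho_i,\qquad\|\theta_i\|\le1/\rho_i\qquad(i\ge1).
\end{equation}
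For $v_i$ at an exceptional step we used $\alpha\ge A/(2D^5\rho_{i-1})$.

\subsection{The limit points}
Since $r_{i+1}-r_i=g_ic_i/q_i$ and $q_{i+1}\ge Dq_i/4$, the points $r_i$ converge to some $x$, with
\begin{equation}\label{close}
\|x-r_i\|\le D^6\rho_i/q_i\qquad(i\ge1).
\end{equation}
From $q_i=1/\det(g_iM_i)$, \eqref{Li} and \eqref{Mi} we get $q_i\le2\rho_i^{-d}$ for all $i\ge1$, and $q_i\ge e^{-15d/m}\rho_i^{-d}$ for large $i$.

Given a large integer $q$, choose $i$ with $q_{i-1}\le D^7q<q_i$. For every $p\in\Z^d$, the vector $qr_i-p$ is a non-zero element of $g_iM_i$. By \eqref{Mi}, \eqref{sup} and \eqref{close},
\[
q^{1/d}\|qx-p\|\ge D^{-7/d}e^{-15/m}\rho_{i-1}^{-1}\,(1-A^{-2}-D^{-1})\rho_i\ge e^{-16/m}.
\]
So $x\in\Bad_d(1-d^{-1/50})$.

It remains to bound the dimension of the set of these points. Give each initial segment $(L_0,\dots,L_i)$ mass $1/T_i$, and let $\tau$ be the image of the resulting measure under the continuous map from branches to points. Let $U\subset\R^d$ be a ball of diameter at most $\rho_i^{d+1}$.

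Consider two branches whose points lie in $U$ and which agree up to $L_l$, where $1\le l<i$. They share $r_l$, $g_l$, $M_l$, $\theta_l$ and $n_l$. Mark the data of the second branch by primes. Both $q_{l+1}$ and $q'_{l+1}$ lie between $n_lq_l/2$ and $2\rho_{l+1}^{-d}$. So \eqref{close} gives
\[
\|c_l-c'_l\|\le2q_l\|r_{l+1}-r'_{l+1}\|\lesssim D^6\rho_l/n_l .
\]
Since $v_l=c_l/(1-\theta_l(c_l))$, and likewise for $v_l'$, \eqref{drift} and \eqref{sup} give $\|n_lv_l-n_lv'_l\|\le D^{12}\rho_l$. These vectors lie in $M_l$, and $\lambda_1(M_l)\ge\rho_l$. So, given $L_0,\dots,L_l$, there are at most $D^{13d}$ possibilities for $v_l$. This vector determines $L_{l+1}$, which is the projection of $M_l+\Z v_l$ to $\R^{d'}$.

Using \eqref{Ti} and $D^i\le\rho_i^{-\kappa}$, we conclude that
\[
\tau(U)\le D^{13di}/T_i\le c_d^{-1}\rho_i^{\,b^2J(J-1)/2-13d\kappa}.
\]
The ratio $\rho_{i+1}/\rho_i$ is constant. So the Mass Distribution Principle \cite{Fa} gives
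\[
\dimh\Bad_d(1-d^{-1/50})\ge\frac{\frac12(d-\kappa-1)^2(1-1/J)-13d\kappa}{d+1}=\Big(\frac12-O(m^{-4})\Big)d .
\]
This proves Theorem~\ref{lower}.\qed

\section{Further remarks}

The upper bound in Theorem~\ref{main} applies to each level set $\{\Theta_d=\varepsilon\}$ with $\varepsilon$ near $1$, but we have proved the lower bound only for windows. For fixed $\varepsilon<1$ we do not determine the limit of $d^{-1}\dimh\Bad_d(\varepsilon)$; the theorem shows that all its limit points lie in $[\frac12,1]$. The exponent $1/50$ has not been optimised.

Both halves of the proof depend on the fact that the unit ball is a cube. For the Euclidean norm, the lattices attached to a point with a large constant are dense sphere packings, and the exponential order of the best packing density is itself unknown.

\end{document}
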